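\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={160mm,247mm},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\env}{\mathrm{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ad}{ad}

\title{Maximally extended quantum supergroups\\ as quantum doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
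\maketitle

\begin{abstract}
Beisert, de Leeuw and Hecht embedded q-deformed centrally extended $\alg{sl}(2|2)$ into a one-parameter family of quantum doubles. We prove a general theorem of this kind. Whenever the pairing of a family of quantum (super)groups vanishes to first order along a central Hopf subalgebra, the degenerate algebra embeds into a quantum double of the least possible size. This applies to simple Lie algebras at all roots of unity, to contragredient superalgebras at all but finitely many $q$, and to centrally extended $\alg{sl}(2|2)$ at every $q^2\neq1$. For finite root systems we give the universal R-matrix in closed form. If the algebra is generated by its simple-root vectors, we also classify the smallest doubles: they correspond to the invariant symmetric forms on a semisimple Lie algebra. For $\alg{sl}(2|2)$ there is exactly one parameter at generic $q$, and there are exactly three at a root of unity.
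\end{abstract}

\section{Introduction}

The universal R-matrix of a quantum group is the canonical element of a non-degenerate pairing between its two halves \cite{Dr}. Several algebras of interest have a large centre on which this pairing vanishes. One is q-deformed centrally extended $\alg{sl}(2|2)$, the symmetry of the deformed Hubbard chain \cite{BK}. Others are the De Concini--Kac quantum groups at roots of unity \cite{DKP} and their super analogues \cite{Ang,AAY}. In these cases the usual formula for the R-matrix has poles. At a root of unity, conjugation by the R-matrix survives \cite{Res}. Passing to divided powers \cite{Lus,AV} restores the R-matrix itself, but the large centre is lost.

\medskip

For $\alg{sl}(2|2)$, Beisert, de Leeuw and Hecht \cite{BdLH} found a way to keep both. They adjoined three boost generators dual to the three central elements. The result is a quantum double
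\begin{equation}\label{eq:source}
\env_{q,\kappa}\bigl(\alg{sl}(2)\ltimes\alg{psl}(2|2)\ltimes\CC^3\bigr)
\end{equation}
with a new parameter $\kappa$ and a dilogarithm in its R-matrix. Beisert, Hecht and Hoare \cite{BHH} then obtained \eqref{eq:source} as a contraction of quantum $\alg d(2,1;\epsilon)\times\alg{sl}(2)$, building on the contraction of $\alg{sl}(2)\times\alg{sl}(2)$ in \cite{CGST}. Affine versions were studied at the classical level in \cite{BI,BIM}. The quantum results in \cite{BdLH,BHH} are explicit computations for particular algebras at generic $q$, and the family \eqref{eq:source} was determined within an ansatz.

\medskip

In this paper we remove these restrictions. We prove a lower bound for the size of any double containing a given degenerate algebra. We show that the bound is attained whenever the degeneration is central and of first order; no root system is needed for this. For finite root systems we compute the R-matrix. For algebras generated by simple-root vectors we determine all doubles that attain the bound. As far as we know, the resulting Hopf algebras are new already for ordinary quantum groups at roots of unity.

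The idea of cancelling the poles against those of a second quantum group is taken from \cite{CGST,BHH}. We carry it out with a relative form of Drinfeld's duality principle \cite{Dr,Gav} and a determinant count, so that no commutation relations have to be computed. The use of the pairing to control the Poisson structure of the centre follows \cite{AAY}.

\medskip

Section~\ref{sec:pairings} sets up the framework, and Section~\ref{sec:results} states the results. We construct the doubles in Section~\ref{sec:extend}, derive their R-matrices in Section~\ref{sec:R} and classify them in Section~\ref{sec:class}. Section~\ref{sec:examples} verifies the hypotheses in the examples. The appendix proves a factorization lemma.

\section{Degenerate Hopf pairings}\label{sec:pairings}

\subsection{Graded Hopf algebras}

Let $Q=\bigoplus_i\ZZ\alpha_i$ be a lattice of finite rank, $Q_+$ the monoid generated by the $\alpha_i$, and $\hgt$ the height. Put $\OO=\CC[[\epsilon]]$ and $\KK=\CC((\epsilon))$. A bar denotes reduction modulo $\epsilon$.

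A \emph{graded Hopf algebra} is a braided Hopf algebra $H=\bigoplus_{\nu\in Q_+}H_\nu$ whose components are free of finite rank, with $H_0$ the ground ring. Both halves of a quantum group will be graded by $Q_+$. We write $H^*$ for the graded dual, $H_{>0}$ for the augmentation ideal, $\ch H=\sum_\nu(\operatorname{rank}H_\nu)t^\nu$, and $\Delta'x=\Delta x-x\otimes1-1\otimes x$. A Hopf pairing is a homogeneous bilinear form with $\pair11=1$ and
\begin{equation}\label{eq:pairing}
\pair{bb'}{a}=\pair{b}{a_{(1)}}\pair{b'}{a_{(2)}},\qquad
\pair{b}{aa'}=\pair{b_{(1)}}{a}\pair{b_{(2)}}{a'}.
\end{equation}

\paragraph{Coinvariants.}
Let $\pi:H\to H'$ be a surjection of graded Hopf algebras over $\CC$. Its (right) coinvariants $V=\{v:(\id\otimes\pi)\Delta v=v\otimes1\}$ form a subalgebra. It is stable under the adjoint action and satisfies $\Delta V\subset H\otimes V$. The following lemma and its mirror image for left coinvariants are standard, cf.\ \cite{MM}.

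\begin{lemma}\label{lem:free}
For any graded linear section $\sigma$ of $\pi$, the map $v\otimes h\mapsto v\sigma(h)$ is a bijection $V\otimes H'\to H$. In particular $\ch H=\ch V\ch H'$ and $\ker\pi=V_{>0}H$.
\end{lemma}

\begin{proof}
Applying $(\id\otimes\pi)\Delta$ to $v\sigma(h)$ gives $v\otimes h$ plus terms of lower degree in the second factor, so the map is injective. Since $V^*=H^*/H^*(H'^*)_{>0}$, lifts of a basis of $V^*$ generate $H^*$ as a right $H'^*$-module. This gives the reverse inequality of characters.
\end{proof}

\paragraph{Slopes.}
Fix an injective additive map $\theta:Q\to\mathbb R$ and call $\theta(\nu)/\hgt\nu$ the slope of $\nu$. Distinct rays in $Q_+$ have distinct slopes. Suppose that the braiding of $H$ is given by a bicharacter of $Q$. Let $H_{[\mu]}$ be spanned by $1$ and the homogeneous $x$ of slope $\mu$ such that no left tensor factor of $\Delta x$ has slope greater than $\mu$.

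\begin{lemma}\label{lem:slope}
Each $H_{[\mu]}$ is a subalgebra. It is a Hopf algebra for the coproduct obtained by dropping the terms off its ray, and Hopf pairings restrict to Hopf pairings. Multiplication in order of decreasing slope is a bijection $\bigotimes_\mu H_{[\mu]}\to H$, and
\begin{equation}
\Bigl\langle\prod\nolimits_\mu b_\mu,\prod\nolimits_\mu a_\mu\Bigr\rangle=\prod\nolimits_\mu\pair{b_\mu}{a_\mu}.
\end{equation}
Forming $H_{[\mu]}$ commutes with base change from $\OO$ to $\KK$ and to $\CC$.
\end{lemma}

The proof is in Appendix~\ref{app:slope}.

\subsection{Families}

Let $\chi_0:Q\times Q\to\CC^\times$ be a symmetric bicharacter and $\phi$ a symmetric complex bilinear form on $Q$. A \emph{family} is a pair $(A,B)$ of graded Hopf algebras over $\OO$, braided by $\chi=\chi_0e^{\epsilon\phi}$, with an $\OO$-valued Hopf pairing.

The halves of the degenerate quantum group are $\bar A$ and $\bar B$. Let $N^+$ and $N^-$ be their quotients by the radical of the reduced pairing. Let $Z^+\subset\bar A$ and $Z^-\subset\bar B$ be the corresponding coinvariants, and put $\alg m^\pm=Z^\pm_{>0}$. We often denote a homogeneous element and a lift to $A$ or $B$ by the same letter.

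Since $\alg m^\pm$ lie in the radical, \eqref{eq:pairing} shows that a product of $k$ such lifts pairs with everything into $\epsilon^k\OO$. Hence there is a well-defined \emph{first-order pairing}
\begin{equation}
(w,z)=\epsilon^{-1}\pair wz\bmod\epsilon,\qquad w\in\alg n^-,\quad z\in\alg n^+,\qquad \alg n^\pm:=\alg m^\pm/(\alg m^\pm)^2 .
\end{equation}

\paragraph{Admissible families.}
Let $\Gamma\subset Q$ be generated by the degrees occurring in $Z^\pm$. We call the family \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $\chi_0(\gamma,\nu)^2=\chi_0(\gamma,\gamma)=1$ for $\gamma\in\Gamma$, $\nu\in Q$, and $Z^\pm$ are central Hopf subalgebras.
\item[(A2)] The first-order pairing is non-degenerate.
\end{itemize}
Commutators with an element of degree $\gamma\in\Gamma$ always include the sign $\chi_0(\gamma,\nu)$, and centrality is meant in this sense. On $\Gamma$ these signs form an alternating bicharacter. They can therefore be removed by a cocycle twist of the product and coproduct, and we suppress them in formulas involving only degrees in $\Gamma$. By \cite{MM}, $Z^\pm$ are then polynomial algebras on lifts of bases of $\alg n^\pm$.

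\paragraph{Finite type.}
Write $q_\beta=\chi(\beta,\beta)$. A family is \emph{of finite type} if, for some $\theta$, only finitely many slopes contribute, and each contributes
\begin{equation}\label{eq:finite}
A_{[\mu]}=\OO[E_\beta],\qquad B_{[\mu]}=\OO[F_\beta],\qquad \pair{F_\beta}{E_\beta}=1-q_\beta\neq0,
\end{equation}
for a single \emph{root} $\beta$. Here $E_\beta^h=F_\beta^h=0$ if $q_\beta$ is a constant root of unity of order $h$, and there is no relation otherwise. For non-constant $q_\beta$ we also require $\chi(\beta,\nu)^2\in q_\beta^{\ZZ}$ for all $\nu\in Q$. The q-binomial theorem gives
\begin{equation}\label{eq:norm}
\pair{F_\beta^n}{E_\beta^n}=(q_\beta;q_\beta)_n:=\prod_{k=1}^n(1-q_\beta^k).
\end{equation}
A root is \emph{critical} if $\phi(\beta,\beta)\ne0$ and $\bar q_\beta$ is a root of unity, of order $\ell_\beta\geq1$.

A family of finite type is \emph{simply generated} if $A$ and $B$ are generated by elements $E_i$, $F_i$ of degree $\alpha_i$, and $\chi_0(\alpha_i,\alpha_i)\neq1$ for all $i$.

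\subsection{Quantum doubles}\label{sec:doubles}

\paragraph{Cartan data.}
Put $\alg c=\Hom(\Gamma,\CC)$. We write $C_\lambda$ for the generator corresponding to $\lambda\in\alg c$, and $C_\nu$ when $\lambda=\phi(\nu,\cdot)$. A symmetric bilinear form $\kappa$ on $\Gamma$ is an element of $\alg c\otimes\alg c$.

Let $\TT_\kappa$ be the category of $Q$-graded vector spaces with a degree-preserving, locally nilpotent action of the abelian Lie algebra $\alg c$. Its braiding in degrees $\nu,\nu'$ is the flip composed with
\begin{equation}\label{eq:braiding}
\chi_0(\nu,\nu')\exp\bigl(C_{\nu'}\otimes1+1\otimes C_\nu+\kappa\bigr).
\end{equation}
Write $\chi_0(\nu,\nu')=(-1)^{|\nu||\nu'|}e^{\Omega_0(\nu,\nu')}$ for a parity on $Q$ and a symmetric form $\Omega_0$. Let $D_i$ be the grading operators dual to the $\alpha_i$, and let $\alg t$ be spanned by the $D_i$ and $\alg c$. Then the braiding is the graded flip composed with $e^\Omega$, where
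\begin{equation}\label{eq:Omega}
\Omega=\Omega_0+\sum\nolimits_i\bigl(C_{\alpha_i}\otimes D_i+D_i\otimes C_{\alpha_i}\bigr)+\kappa\ \in\ \alg t\otimes\alg t .
\end{equation}

\paragraph{Doubles.}
A \emph{double} of $(\bar A,\bar B)$ in $\TT_\kappa$ is a pair $(\hat A,\hat B)$ of graded Hopf algebras in $\TT_\kappa$ with a non-degenerate Hopf pairing obeying $\pair{C_\lambda b}a=\pair b{C_\lambda a}$. It must contain $\bar A$ and $\bar B$ as Hopf subalgebras annihilated by $\alg c$, and induce their pairing. Isomorphisms of doubles are the identity on $\bar A$ and $\bar B$.

Such a pair defines a quantum double by the standard construction \cite{Dr,Maj1}. Let $\env^0$ be generated by $\alg t$ and its exponentials. Bosonize $\hat A$ using the coaction $x\mapsto e^\Omega(1\otimes x)$, form Drinfeld's double, and identify the two copies of $\env^0$.\footnote{If $\Omega$ is degenerate, first make it non-degenerate by adding to $\alg t$ generators that act trivially.} This gives a Hopf (super)algebra and its universal R-matrix,
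\begin{equation}\label{eq:double}
\hat\env=\hat A\otimes\env^0\otimes\hat B,\qquad \mathcal R=\Theta\,e^{-\Omega}.
\end{equation}
Here $\Theta$ is the canonical element of the pairing, and Koszul signs are understood as in \cite{BdLH}. As usual for numerical $q$, the R-matrix acts on modules that are locally finite over $\alg t$ and in which each vector is killed by almost all $\hat A_\nu$. The degenerate quantum group $\bar A\otimes\env^0\otimes\bar B$ is a Hopf subalgebra of $\hat\env$.

\begin{lemma}\label{lem:bound}
Every double satisfies $\ch\hat A\geq\ch Z^+\ch\bar B$ coefficientwise. Equality holds if and only if the coinvariants of the restriction map $\hat A=\hat B^*\to\bar B^*$ are exactly $Z^+$.
\end{lemma}

\begin{proof}
On $\bar A$ this map factors through $N^+$, so its coinvariants contain $Z^+$. Apply Lemma~\ref{lem:free}.
\end{proof}

The proof does not use the form of the braiding, so other Cartan data cannot give a smaller double. We call a double \emph{minimal} if it attains the bound.

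\section{Maximal extensions}\label{sec:results}

\subsection{Main results}

In Section~\ref{sec:lie} we attach to an admissible family a Lie algebra of boosts
\begin{equation}
\alg l=\alg n^-\oplus\Hom(\Gamma,\CC)\oplus\alg n^+ .
\end{equation}

\begin{thm}\label{thm:exist}
Every admissible family has a minimal double in $\TT_\kappa$ for each $\kappa\in\CC\,\phi|_\Gamma$. Every family of finite type is admissible, and its Lie algebra $\alg l$ is semisimple, with positive roots $\ell_\beta\beta$ for critical $\beta$. Such a family has a minimal double in $\TT_\kappa$ for each Weyl-invariant $\kappa$.
\end{thm}

\begin{thm}\label{thm:R}
For a family of finite type, the double of Theorem~\ref{thm:exist} has the universal R-matrix $\mathcal R=\bigl(\prod_\beta\Theta_\beta\bigr)e^{-\Omega}$, with the roots in order of decreasing slope. Put $X=E_\beta\otimes F_\beta$. If $\beta$ is not critical, then $\Theta_\beta=\sum_nX^n/(\bar q_\beta;\bar q_\beta)_n$, summed over the non-zero powers.

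If $\beta$ is critical, put $\ell=\ell_\beta$, $\gamma=\ell\beta$, $P=E_\beta^\ell$, $K=F_\beta^\ell$ and $Y=P\otimes K$. There are $L\in\hat A_\gamma$ and $M\in\hat B_\gamma$, commuting with $E_\beta$ and $F_\beta$ respectively, such that
\begin{equation}\label{eq:R}
\Theta_\beta=\prod_{j=1}^{\ell-1}\bigl(1-\bar q_\beta^{\,j}X\bigr)^{j/\ell}\,
\exp\left[\frac{\log(1-Y)}{Y}\,(L\otimes K+P\otimes M)+\frac{\kappa(\gamma,\gamma)}{\phi(\gamma,\gamma)^2}\Li_2(Y)\right].
\end{equation}
\end{thm}

\begin{thm}\label{thm:class}
Let the family be of finite type and simply generated, and let $\kappa$ be any symmetric form on $\Gamma$. A minimal double in $\TT_\kappa$ exists if and only if $\kappa$ is invariant under the Weyl group of $\alg l$. It is then unique up to isomorphism.
\end{thm}

Thus there is exactly one parameter for each simple factor of $\alg l$. A minimal $\hat A$ contains the De Concini--Kac half $\bar A$ as a subalgebra, and it has the divided-power half $\bar B^*$ as a quotient.

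\begin{prop}\label{prop:examples}
The following arise from families of finite type.
\begin{itemize}
\item[(a)] The De Concini--Kac form (the dual of Lusztig's form) for any simple Lie algebra, at any root of unity.
\item[(b)] The quantum supergroup of any finite-dimensional contragredient Lie superalgebra with integral Cartan matrix, for all $q$ outside a finite set.
\item[(c)] Centrally extended $\alg{sl}(2|2)$, for all $q\in\CC^\times$ with $q^2\neq1$.
\end{itemize}
The families in (b) and (c) are simply generated.
\end{prop}

\subsection{The case of $\alg{sl}(2|2)$}

Let $q=e^\hbar$. The root $\beta_0=\alpha_1+2\alpha_2+\alpha_3$ is always critical, with $\ell_{\beta_0}=1$.

\paragraph{Generic $q$.}
If $q$ is not a root of unity, $\beta_0$ is the only critical root. Then $\alg l=\alg{sl}(2)$ and $\dim\alg t=4$, and our construction is the contraction of \cite{BHH}. The generators of \cite{BdLH} are $H_{\rm A}=D_2$ and $C=-C_{\beta_0}/2\hbar$, with their presentation parameter $\omega$ equal to zero. Comparing \eqref{eq:Omega} with the Cartan factor of their R-matrix shows that their parameter is
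\begin{equation}
\kappa_{\rm BdLH}=-4\hbar\,\kappa(\beta_0,\beta_0)/\phi(\beta_0,\beta_0)^2 .
\end{equation}
Formula \eqref{eq:R} then reproduces their term $-(\kappa_{\rm BdLH}/4\hbar)\Li_2$. The logarithm accompanying it there is absorbed by shifting $L$ and $M$ by multiples of $P$ and $K$. Theorem~\ref{thm:class} shows that their ansatz misses no minimal double.

\paragraph{Roots of unity.}
If $q^2$ has finite order $\ell\geq2$, the roots $\alpha_1$ and $\alpha_3$ are critical too. By Lemma~\ref{lem:bound}, the boosts in \eqref{eq:source} no longer suffice. Now $\alg l=\alg{sl}(2)^{\oplus3}$, with positive roots $\ell\alpha_1$, $\ell\alpha_3$ and $\beta_0$. The minimal doubles form a three-parameter family, and their R-matrices contain three factors \eqref{eq:R}.

\section{Extending the algebra}\label{sec:extend}

Throughout this section $(A,B)$ is admissible.

\subsection{The determinant of the pairing}

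For a lift $z$ of an element of $\alg m^+$ put $z^\vee=\epsilon^{-1}\pair\cdot z\in B^*$. Modulo $\epsilon$, this functional vanishes on $\alg m^-\bar B_{>0}$, because $\Delta'\bar z\in\alg m^+\otimes\alg m^+$.

Choose lifts $z_p\in A$ and $w_p\in B$ of elements of $\alg m^\pm$ that give dual bases of $\alg n^\pm$. Choose lifts $a_i$ and $b_i$ of dual bases of $N^\pm$. By Lemma~\ref{lem:free}, the ordered monomials $z^{\mathbf m}a_i$ and $w^{\mathbf m}b_i$ are bases of $A$ and $B$.

\begin{lemma}\label{lem:det}
The determinant of the pairing in degree $\nu$ has $\epsilon$-adic valuation $\sum|\mathbf m|$, summed over the basis elements $z^{\mathbf m}a_i$ of degree $\nu$.
\end{lemma}

\begin{proof}
Put $k=|\mathbf m|$. The entry $\epsilon^{-k}\pair{w^{\mathbf m'}b_j}{z^{\mathbf m}a_i}$ lies in $\OO$. Its reduction is obtained by applying $z_{p_1}^\vee\otimes\dots\otimes z_{p_k}^\vee\otimes a_i$ to the iterated coproduct of $w^{\mathbf m'}b_j$ in $\bar B$.

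Each $w_p$ places an element of $\alg m^-$ in at least one slot. The last slot then gives zero. Each other slot accepts at most one such element, and in that case nothing else. So the entry vanishes for $|\mathbf m'|>k$, and it equals $\pm\mathbf m!\,\delta_{\mathbf m\mathbf m'}\delta_{ij}$ for $|\mathbf m'|=k$. The rescaled matrix is therefore invertible modulo $\epsilon$.
\end{proof}

\subsection{The Lie algebra of boosts}\label{sec:lie}

For $z,z'\in Z^+$ put $\{z,z'\}=\epsilon^{-1}[z,z']\bmod\epsilon$. By centrality this does not depend on the lifts. Expanding $\Delta[z,z']$ to first order gives
\begin{align}\label{eq:poisson}
\Delta\{z,z'\}={}&\{z_{(1)},z'_{(1)}\}\otimes z_{(2)}z'_{(2)}+z_{(1)}z'_{(1)}\otimes\{z_{(2)},z'_{(2)}\}\nonumber\\
&+\bigl(\phi(z_{(2)},z'_{(1)})-\phi(z_{(1)},z'_{(2)})\bigr)\,z_{(1)}z'_{(1)}\otimes z_{(2)}z'_{(2)},
\end{align}
where $\phi$ is evaluated on degrees. Brackets lie in the radical, since $\pair B{[z,z']}\subset\epsilon^2\OO$ for $z,z'\in\alg m^+$. Projecting the second factor of \eqref{eq:poisson} to $N^+$ therefore shows $\{z,z'\}\in Z^+$. Thus $Z^+$ is a Poisson Hopf algebra in the category of $\Gamma$-graded spaces with infinitesimal braiding $\phi$. The same holds for $Z^-$.

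In particular $\alg n^\pm$ are Lie algebras. By (A2), the map $z\mapsto z^\vee$ identifies $\alg n^+$ with the primitive elements of $(Z^-)^*$. It preserves brackets, because $[z^\vee,z'^\vee]=\{z,z'\}^\vee$ on $Z^-$. The Milnor--Moore theorem gives
\begin{equation}\label{eq:MM}
(Z^\mp)^*=\env(\alg n^\pm).
\end{equation}

Let $\delta$ be the cobracket on $\alg n^\pm$ induced by $\Delta-\Delta^{\rm op}$. By \eqref{eq:MM} it is the transpose of the bracket on $\alg n^\mp$. The linearization of \eqref{eq:poisson} reads
\begin{equation}\label{eq:cocycle}
\delta[z,z']=\ad_z\delta z'-\ad_{z'}\delta z+2\phi(z,z')\,(z'\otimes z-z\otimes z').
\end{equation}
So $\alg n^\pm$ are dual braided-Lie bialgebras, and their double-bosonization \cite{Maj2} is a Lie algebra $\alg l=\alg n^-\oplus\Hom(\Gamma,\CC)\oplus\alg n^+$. The middle summand acts by the grading, with opposite signs on $\alg n^\pm$. For $z\in\alg n^+_\gamma$ and $w\in\alg n^-_\gamma$, the bracket $[z,w]$ is a fixed non-zero multiple of $(w,z)\,\phi(\gamma,\cdot)$.

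\subsection{The second quantum group}

Put $\tilde\chi=\chi_0\exp(-\epsilon\phi+\epsilon^2\kappa)$ on $\Gamma\times\Gamma$.

\begin{lemma}\label{lem:partner}
Suppose that $\kappa=\xi\phi|_\Gamma$, or that $\alg l$ is semisimple and $\kappa$ is Weyl-invariant. Then there are graded Hopf algebras $\tilde A,\tilde B$ over $\OO$, braided by $\tilde\chi$, which reduce to $Z^+,Z^-$. They have a Hopf pairing such that $\pair{\tilde w}{\tilde z}\equiv-\epsilon(w,z)\bmod\epsilon^2$ for all lifts of $w\in\alg m^-$ and $z\in\alg m^+$.
\end{lemma}

\begin{proof}
We first find $\tilde A$ such that $-\epsilon^{-1}[\cdot,\cdot]$ induces the given bracket on $\alg n^+$.

For $\kappa=\xi\phi|_\Gamma$ we use the theorem of Pulmann and \v Severa \cite{PS}. It states that a Poisson Hopf algebra in a $\mathbb Q$-linear infinitesimally braided category deforms to a Hopf algebra in the braided category defined by a Drinfeld associator, with first-order commutator the given bracket. Our infinitesimal braiding is scalar in each pair of degrees, so the associator is trivial. We set the deformation parameter equal to $-\epsilon+\xi\epsilon^2$.

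If $\alg l$ is semisimple, $\phi|_\Gamma$ is Weyl-invariant by the formula for $[z,w]$. So $\tilde\chi$ is a Drinfeld--Jimbo braiding on each simple factor. The corresponding quantum nilpotent algebra, generated over $\OO$ by primitive Chevalley generators, is a flat deformation of $\env(\alg n^-)$. Let $\tilde A$ be its dual; it reduces to $Z^+$ by \eqref{eq:MM}. The induced cobracket on $\alg n^-$ vanishes on the Chevalley generators and obeys \eqref{eq:cocycle} with $-\phi$ in place of $\phi$. It is therefore $-\delta$, as required.

In both cases let $\tilde A^\vee$ be the $\OO$-algebra generated by $\epsilon^{-1}\tilde A_{>0}$. It is closed under the coproduct. Its reduction is generated by the primitive elements $-\tilde z_p/\epsilon$, which obey the relations of $\alg n^+$. Since $\ch\tilde A^\vee=\ch Z^+=\ch\env(\alg n^+)$, this reduction is $\env(\alg n^+)$. Take $\tilde B=(\tilde A^\vee)^*$ and use \eqref{eq:MM}.
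\end{proof}

\subsection{Contraction}\label{sec:contraction}

\paragraph{Tensor product.}
Let $A$ and $\tilde A$ braid with each other through the signs $\chi_0$. Their double braiding is then trivial, so the braided tensor product $T=A\otimes\tilde A$ is a Hopf algebra. So is $T'=B\otimes\tilde B$, and the product of the two pairings is a Hopf pairing.

Give $A_\alpha\otimes\tilde A_\gamma$ the degree $\nu=\alpha+\gamma$, and let $C_\lambda$ act on it as $-\epsilon\lambda(\gamma)$. The braiding of $T$ has exponent $\epsilon\phi(\alpha,\alpha')-\epsilon\phi(\gamma,\gamma')+\epsilon^2\kappa(\gamma,\gamma')$. Substituting $\alpha=\nu-\gamma$, we find that it equals
\begin{equation}\label{eq:Tbraiding}
\chi_0(\nu,\nu')\exp\bigl(\epsilon\phi(\nu,\nu')+C_{\nu'}\otimes1+1\otimes C_\nu+\kappa\bigr).
\end{equation}
The same applies to $T'$.

\paragraph{Boosts.}
Let $\tilde z_p\in\tilde A$ and $\tilde w_p\in\tilde B$ have the same reductions as $z_p$ and $w_p$. Put
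\begin{equation}\label{eq:boosts}
L_p=\epsilon^{-1}(z_p-\tilde z_p),\qquad M_p=\epsilon^{-1}(w_p-\tilde w_p).
\end{equation}
Let $\mathcal A$ be the $\OO$-algebra generated by $T$ and the $L_p$, and $\mathcal B$ the one generated by $T'$ and the $M_p$. Their components are free of finite rank.

We have $C_\lambda T\subset\epsilon T$ and $C_\lambda L_p\in T$, so the derivations $C_\lambda$ preserve $\mathcal A$. Their eigenvalues lie in $\epsilon\OO$, so they are nilpotent modulo $\epsilon$ in each degree. Hence \eqref{eq:Tbraiding} preserves $\mathcal A\otimes\mathcal A$, and it reduces to \eqref{eq:braiding}.

By (A1), multiplication $\bar T=\bar A\otimes Z^+\to\bar A$ is a Hopf algebra map. The kernel of $T\to\bar A$ is $I=\epsilon T+\sum_pT(z_p-\tilde z_p)$. It satisfies $\Delta I\subset I\otimes T+T\otimes I$ and $\epsilon^{-1}I\subset\mathcal A$. Thus $\Delta L_p\in\mathcal A\otimes\mathcal A$, and $\mathcal A$ is a Hopf algebra over $\OO$. So is $\mathcal B$.

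\begin{prop}\label{prop:perfect}
The pairing of $\mathcal B$ with $\mathcal A$ is $\OO$-valued and perfect. The monomials $L^{\mathbf k}z^{\mathbf m}a_i$ form a basis of $\mathcal A$.
\end{prop}

\begin{proof}
We prove integrality by induction on the degree. If either argument is a product of two elements of positive degree, \eqref{eq:pairing} reduces the claim to lower degrees. It remains to pair $T'$ or $M_p$ with $T$ or $L_r$. We have $\pair{T'}{L_r}\subset\OO$ and $\pair{M_p}{T}\subset\OO$, because $\alg m^\pm$ lie in the radicals. Finally, by Lemma~\ref{lem:partner},
\begin{equation}
\pair{M_p}{L_r}=\epsilon^{-2}\bigl(\pair{w_p}{z_r}+\pair{\tilde w_p}{\tilde z_r}\bigr)\in\OO .
\end{equation}

Next apply Lemma~\ref{lem:det} to both $(A,B)$ and $(\tilde A,\tilde B)$; its proof uses the braiding only modulo $\epsilon$. The determinant on $T'_\nu\times T_\nu$ has valuation $\sum(|\mathbf m|+|\mathbf k|)$, summed over the basis elements $z^{\mathbf m}a_i\otimes\tilde z^{\mathbf k}$ of degree $\nu$. The range of summation is symmetric in $\mathbf m$ and $\mathbf k$, so this equals $2\sum|\mathbf k|$.

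The elements $(z-\tilde z)^{\mathbf k}z^{\mathbf m}a_i$ also form a basis of $T$, as one sees modulo $\epsilon$. Therefore the pairing between the $M^{\mathbf k}w^{\mathbf m}b_i$ and the $L^{\mathbf k}z^{\mathbf m}a_i$ has unit determinant. These elements span mutually dual lattices inside $\mathcal B$ and $\mathcal A$. By integrality, these lattices are all of $\mathcal B$ and $\mathcal A$.
\end{proof}

Put $\hat A=\mathcal A/\epsilon\mathcal A$ and $\hat B=\mathcal B/\epsilon\mathcal B$. These are dual Hopf algebras in $\TT_\kappa$. The monomials with $\mathbf k=0$ span a copy of $\bar A$, on which $\alg c$ acts trivially, and likewise for $\bar B$. Moreover $\ch\hat A=\ch Z^+\ch\bar A=\ch Z^+\ch\bar B$. So $(\hat A,\hat B)$ is a minimal double.

This proves the first statement of Theorem~\ref{thm:exist}. The rest follows from Proposition~\ref{prop:finite} below.

\section{R-matrix}\label{sec:R}

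\subsection{Basis}

At roots of unity the next result is essentially known \cite{DKP,Ang,AAR,AAY}. We give a proof that also covers the case $\ell_\beta=1$, which is needed for $\alg{sl}(2|2)$.

\begin{prop}\label{prop:finite}
A family of finite type is admissible. Its algebras $Z^\pm$ are polynomial in the elements $P_\beta=E_\beta^{\ell_\beta}$ and $K_\beta=F_\beta^{\ell_\beta}$, for critical $\beta$. The Lie algebra $\alg l$ is semisimple, and $\phi|_\Gamma$ is non-degenerate.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:slope}, the ordered monomials in the root vectors form orthogonal bases. The norm \eqref{eq:norm} has valuation $\lfloor n/\ell_\beta\rfloor$ for critical $\beta$ and is a unit otherwise. Lemma~\ref{lem:free} gives
\begin{equation}\label{eq:chZ}
\ch Z^\pm=\prod\nolimits_{\beta\ \rm critical}(1-t^{\ell_\beta\beta})^{-1}.
\end{equation}
So $\Gamma$ is generated by the $\ell_\beta\beta$. The conditions on $\chi_0$ in (A1) follow from $\chi(\beta,\nu)^2\in q_\beta^\ZZ$. In particular $\beta\notin\Gamma$ whenever $\bar q_\beta\neq1$.

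The $F_\beta$ with $\bar q_\beta\neq1$ generate $N^-$. Pairing such an $F_\beta$ with the left factor of the coproduct preserves $Z^+$ and moves degrees out of $\Gamma$. It therefore gives zero on $Z^+$. So $Z^+$ consists of left coinvariants too, and it equals the left coinvariants by Lemma~\ref{lem:free}. It is thus a left and a right coideal, hence a Hopf subalgebra.

Applying Lemma~\ref{lem:slope} to $Z^+$ and using \eqref{eq:chZ} shows that its non-trivial slope pieces are the $\CC[P_\beta]$. The same holds for $Z^-$. The functionals $\epsilon^{-1}\pair{K_\beta}{\cdot}$ on $Z^+$ vanish on $(\alg m^+)^2$, so they are primitive. By orthogonality their ordered products span $(Z^+)^*$. Hence $(Z^+)^*$ is cocommutative and $Z^+$ is commutative. Orthogonality also gives (A2).

In the adjoint action on $Z^+$, each $E_\beta$ with $\bar q_\beta\ne1$ acts by zero for degree reasons. The remaining $E_\beta$ lie in $Z^+$, so they too act by zero. Thus $Z^+$ is central, and so is $Z^-$.

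Finally, $\alg l$ is finite-dimensional with one-dimensional root spaces. Each root $\gamma$ has $\phi(\gamma,\gamma)\neq0$, so its root space lies in an $\alg{sl}(2)$ subalgebra. The solvable radical is graded and contains no root space. It therefore lies in $\Hom(\Gamma,\CC)$ and is killed by all roots, so it is zero. The coroots $2\phi(\gamma,\cdot)/\phi(\gamma,\gamma)$ span $\Hom(\Gamma,\CC)$, so $\phi|_\Gamma$ is non-degenerate.
\end{proof}

\subsection{Computation}

We prove Theorem~\ref{thm:R}. By Proposition~\ref{prop:perfect}, $\Theta$ is the reduction of the canonical element of $T\otimes T'$ over $\KK$. The latter is the product of the canonical elements of $A\otimes B$ and $\tilde A\otimes\tilde B$. Both factorize over slopes by Lemma~\ref{lem:slope}, and the factors of one commute with those of the other. So we may treat each slope separately. For a non-critical root only the first factor is present, and \eqref{eq:norm} gives the stated series.

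Let $\beta$ be critical. Put $s=\phi(\gamma,\gamma)=\ell^2\phi(\beta,\beta)$ and $k=\kappa(\gamma,\gamma)$. Then $\pair KP=(q_\beta;q_\beta)_\ell\equiv-\epsilon s\bmod\epsilon^2$.

The slope pieces of $\tilde A$ and $\tilde B$ reduce to $\CC[P]$ and $\CC[K]$. They are therefore $\OO[\tilde P]$ and $\OO[\tilde K]$ for lifts $\tilde P$ and $\tilde K$. We have $\pair{\tilde K}{\tilde P}\equiv\epsilon s\bmod\epsilon^2$. Rescaling $\tilde K$ by $1+O(\epsilon)$, we may assume that $\pair{\tilde K}{\tilde P}=1-\tilde q$, where $\tilde q=e^{-\epsilon s+\epsilon^2k}$.

Put $\tilde Y=\tilde P\otimes\tilde K$; it commutes with $X$. By Euler's identity, the logarithm of the factor with this slope is
\begin{equation}\label{eq:log}
\sum_{n\geq1}\frac{X^n}{n(1-q_\beta^n)}+\sum_{m\geq1}\frac{\tilde Y^m}{m(1-\tilde q^m)} .
\end{equation}
We expand in $\epsilon$, as in \cite{Res,BR,BHH}. The elements $L'=(P-\tilde P)/\epsilon s$ and $M'=(K-\tilde K)/\epsilon s$ lie in $\mathcal A$ and $\mathcal B$. With $W=L'\otimes K+P\otimes M'$ we have $\tilde Y=Y-\epsilon sW+O(\epsilon^2)$. Up to $O(\epsilon)$,
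\begin{align}
\frac{X^{\ell m}}{\ell m(1-q_\beta^{\ell m})}&=-\frac{Y^m}{\epsilon sm^2}+\frac{Y^m}{2\ell m},\\
\frac{\tilde Y^m}{m(1-\tilde q^m)}&=\frac{Y^m}{\epsilon sm^2}-\frac{Y^{m-1}W}{m}+\frac{kY^m}{s^2m^2}+\frac{Y^m}{2m}.
\end{align}
The poles cancel. The remaining terms of \eqref{eq:log} are regular. With $\zeta=\bar q_\beta$ they reduce to
\begin{equation}
\sum_{\ell\nmid n}\frac{X^n}{n(1-\zeta^n)}=\sum_{j=1}^{\ell-1}\frac j\ell\log(1-\zeta^jX)-\frac{\ell-1}{2\ell}\log(1-Y).
\end{equation}
This identity holds because $\sum_{j<\ell}j\zeta^{jn}$ equals $\ell/(\zeta^n-1)$ for $\ell\nmid n$, and $\ell(\ell-1)/2$ otherwise. Altogether \eqref{eq:log} reduces to
\begin{equation}
\sum_{j=1}^{\ell-1}\frac j\ell\log(1-\zeta^jX)+\frac{\log(1-Y)}{Y}\,(W-Y)+\frac k{s^2}\Li_2(Y).
\end{equation}
Setting $L=L'-\frac12P$ and $M=M'-\frac12K$ gives \eqref{eq:R}. \qed

\section{Classification}\label{sec:class}

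We now prove Theorem~\ref{thm:class}. The family is simply generated, so $\alpha_i\notin\Gamma$, and we may normalize $\pair{F_i}{E_i}=1$.

Let $\gamma_j$ be the simple roots of $\alg l$. The components of $Z^\pm$ in degree $\gamma_j$ are spanned by primitive elements $P_j$ and $K_j$. Fix lifts $z_j$ and $w_j$, and put
\begin{equation}
c_j=\epsilon^{-1}\Delta'z_j\in A\otimes A,\qquad c'_j=\epsilon^{-1}\Delta'w_j\in B\otimes B .
\end{equation}
Let $(\hat A,\hat B)$ be any minimal double in $\TT_\kappa$, with $\kappa$ arbitrary.

\subsection{Uniqueness}

Restriction to $Z^+$ is a surjection $\hat B\to(Z^+)^*=\env(\alg n^-)$. Its left and right coinvariants contain $\bar B$, and by minimality they equal $\bar B$. By Lemma~\ref{lem:free}, $\hat B$ is free over $\bar B$, and the kernel is $\bar B_{>0}\hat B=\hat B\bar B_{>0}$. Moreover $\hat B$ is generated by the $F_i$ and any lifts of the Chevalley generators of $\alg n^-$. Dually, the primitive elements of $\hat A$ in degree $\gamma_j$ are the multiples of $P_j$. The same statements hold with the two halves exchanged.

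\begin{lemma}\label{lem:gens}
There are lifts $L_j\in\hat A$ and $M_j\in\hat B$ of Chevalley generators such that $\pair{M_j}{L_j}=0$ and
\begin{equation}\label{eq:gens}
\Delta'L_j=\bar c_j,\qquad \Delta'M_j=\bar c'_j,\qquad C_\lambda L_j=\lambda(\gamma_j)P_j,\qquad C_\lambda M_j=\lambda(\gamma_j)K_j .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Coproduct.} Consider the graded Hochschild--Serre spectral sequence \cite[XVI.6]{CE}
\begin{equation}
E_2^{p,r}=\Ext^p_{\env(\alg n^-)}\bigl(\CC,\Ext^r_{\bar B}(\CC,\CC)\bigr)\ \Longrightarrow\ \Ext^{p+r}_{\hat B}(\CC,\CC).
\end{equation}
In degree $\gamma_j$ we have $E_2^{2,0}=0$, since a simple root is not a sum of positive roots. Also $E_2^{1,1}=0$ there, since this group lives in degrees $\alpha_i+\Gamma$. So restriction from $\hat B$ to $\bar B$ is injective on $\Ext^2$ in degree $\gamma_j$.

The tensor $\bar c_j$ defines a 2-cocycle on $\hat B$. On $\bar B$ it is the coboundary $(b,b')\mapsto z_j^\vee(bb')$. Hence $\bar c_j=\Delta'L_j$ for some $L_j\in\hat A_{\gamma_j}$. The functionals $L_j$ and $z_j^\vee$ agree on products in $\bar B$, and thus on all of $\bar B_{\gamma_j}$. So $L_j$ lifts a Chevalley generator. We obtain $M_j$ in the same way. Adding a multiple of $P_j$ to $L_j$ makes $\pair{M_j}{L_j}=0$.

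\emph{Action of $\alg c$.} Since $\alg c$ annihilates $\bar c_j$, the element $C_{\alpha_i}L_j$ is primitive. Write it as $sP_j$, and put $\sigma=\chi_0(\gamma_j,\alpha_i)=\pm1$. From \eqref{eq:braiding} we get
\begin{equation}\label{eq:LE}
\Delta'[L_j,E_i]=s\,(\sigma E_i\otimes P_j-P_j\otimes E_i)+\bar c_j\,\Delta E_i-\sigma\,\Delta E_i\,\bar c_j .
\end{equation}
The right side lies in $\bar A\otimes\bar A$, and $[L_j,E_i]$ has degree outside $\Gamma$. So $[L_j,E_i]$ is coinvariant for $\hat A\to\env(\alg n^+)$, that is, it lies in $\bar A$.

The double of Section~\ref{sec:contraction} for $\kappa=0$ contains the element $(z_j-\tilde z_j)/\epsilon$. It has reduced coproduct $\bar c_j$, and it satisfies \eqref{eq:LE} with $\phi(\alpha_i,\gamma_j)$ in place of $s$. Subtract the two equations and put $t=s-\phi(\alpha_i,\gamma_j)$. This gives $v\in\bar A$ with
\begin{equation}
\Delta'v=t\,(\sigma E_i\otimes P_j-P_j\otimes E_i),\qquad\text{so}\qquad
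\Delta'(v+tP_jE_i)=2t\sigma E_i\otimes P_j .
\end{equation}
Thus $v+tP_jE_i$ belongs to $Z^+$. Its degree is outside $\Gamma$, so it is zero, and $t=0$. The $C_{\alpha_i}$ span $\alg c$, which proves the formula for $C_\lambda L_j$. The argument for $M_j$ is the same.
\end{proof}

Fix expressions for $z_j,c_j$ and $w_j,c'_j$ as polynomials in the $E_i$ and the $F_i$. Consider the pairing of a word in $F_i,M_j$ with a word in $E_i,L_j$. If either word has length at least two, then \eqref{eq:pairing}, \eqref{eq:braiding} and \eqref{eq:gens} express it through pairings of lower degree. The pairings of single generators are known. So all pairings of words depend only on the family and on $\kappa$.

The words span $\hat A$ and $\hat B$, and the pairing is non-degenerate. Matching generators therefore gives an isomorphism between any two minimal doubles in $\TT_\kappa$.

\subsection{Invariance of $\kappa$}

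Fix $j\neq k$ and put
\begin{equation}
a_{jk}=\frac{2\phi(\gamma_j,\gamma_k)}{\phi(\gamma_j,\gamma_j)},\qquad m=1-a_{jk},\qquad
\eta=2\kappa(\gamma_j,\gamma_k)-a_{jk}\kappa(\gamma_j,\gamma_j).
\end{equation}
Weyl invariance means that all these numbers $\eta$ vanish. We show that $\eta$ obstructs the Serre relation of the boosts.

\paragraph{A free model.}
Let $\mathcal F$ and $\mathcal F'$ be the free $\KK$-algebras on primitive elements $e_l$ and $f_l$ of degree $\gamma_l$, braided by $\tilde\chi$. Pair them by $\pair{f_l}{e_l}=-\epsilon^{-2}\pair{w_l}{z_l}$, which has valuation $-1$. Form $A\otimes\mathcal F$ and $B\otimes\mathcal F'$ as in Section~\ref{sec:contraction}, and put
\begin{equation}
\mathsf L_l=z_l/\epsilon-e_l,\qquad \mathsf M_l=w_l/\epsilon-f_l .
\end{equation}
Then $\Delta'\mathsf L_l=c_l$ and $C_\lambda\mathsf L_l=\lambda(\gamma_l)(z_l-\epsilon\mathsf L_l)$, and similarly for $\mathsf M_l$. Also $\pair{\mathsf M_l}{\mathsf L_l}=0$. The recursion above therefore runs over $\OO$. The pairings of words in $F_i,\mathsf M_l$ with words in $E_i,\mathsf L_l$ are integral, and they reduce to the corresponding pairings in $(\hat A,\hat B)$.

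Put $h=-\epsilon\phi(\gamma_j,\gamma_j)+\epsilon^2\kappa(\gamma_j,\gamma_j)$ and
\begin{equation}
x=\tilde\chi(\gamma_j,\gamma_j)=e^h,\qquad y'=e^{a_{jk}h/2},\qquad y=\tilde\chi(\gamma_j,\gamma_k)=y'e^{\epsilon^2\eta/2}.
\end{equation}
Define $S_0=e_k$ and $S_{n+1}=e_jS_n-x^ny'S_ne_j$. Then $S_m$ is the quantum Serre element for the invariant form $\kappa'\in\CC\phi|_\Gamma$ with $\kappa'(\gamma_j,\gamma_j)=\kappa(\gamma_j,\gamma_j)$.

\begin{lemma}\label{lem:serre}
$S_m$ is an $\OO$-linear combination of words in the $E_i$, $\mathsf L_j$ and $\mathsf L_k$.
\end{lemma}

\begin{proof}
These words span an algebra $\mathcal D$. Since $[\mathsf L_l,A]\subset A$, it is a free left $A$-module on the words in $\mathsf L_j,\mathsf L_k$. Substitute $e_l=z_l/\epsilon-\mathsf L_l$ into $S_m$. The words of full length have coefficients in $\OO$, and all other terms involve proper subwords.

Suppose that the least $n$ with $\epsilon^nS_m\in\mathcal D$ is positive. Modulo $\epsilon$, the element $\epsilon^nS_m$ is then a non-zero $\bar A$-linear combination of proper subwords. Map $\mathcal D$ to the algebra $\mathcal A$ constructed for $\kappa'$ by $e_l\mapsto\tilde z_l/\epsilon$. The element $S_m$ maps to zero, by the quantum Serre relation. But the proper subwords are linearly independent in $\env(\alg n^+)$. By Lemma~\ref{lem:free} they are independent over $\bar A$ in $\mathcal A/\epsilon\mathcal A$, a contradiction.
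\end{proof}

Let $R\in\hat A$ be the reduction of this combination of words. Since $S_m\in1\otimes\mathcal F$, it is orthogonal to every word ending in an $F_i$. So $R$ is coinvariant for $\hat A\to\bar B^*$, and Lemma~\ref{lem:bound} gives $R\in Z^+$. The element $(\ad M_j)^mM_k$ vanishes in $(Z^+)^*=\env(\alg n^-)$, so it pairs to zero with $R$. In the free model this says
\begin{equation}\label{eq:vanish}
\pair{(\ad f_j)^mf_k}{S_m}\equiv0\mod\epsilon .
\end{equation}

\paragraph{Evaluation.}
Write $\pair{f_j^{n-r}f_kf_j^r}{S_n}=\pair{f_j}{e_j}^n\pair{f_k}{e_k}\,d_{n,r}$ and $(n)_x=(1-x^n)/(1-x)$. From \eqref{eq:pairing},
\begin{equation}
d_{n+1,r}=(n-r+1)_x(1-x^{n+r}yy')\,d_{n,r}+(r)_x\,x^{n-r+1}(y-x^{r-1}y')\,d_{n,r-1},
\end{equation}
with $d_{0,0}=1$. By induction,
\begin{equation}
d_{n,r}=(n)_x!\,\prod_{i=r}^{n-1}(1-x^iyy')\prod_{i=0}^{r-1}(y-x^iy').
\end{equation}
Take $n=m$ and use $x^{m-1}y'^2=1$. For $0<r<m$, two factors are $O(\epsilon^2)$ and the others are $O(\epsilon)$, so $d_{m,r}=O(\epsilon^{m+2})$. Up to the same error,
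\begin{equation}
d_{m,0}=(-1)^md_{m,m}=-\tfrac12\,m!\,(m-1)!\,h^{m-1}\epsilon^2\eta .
\end{equation}
The prefactor $\pair{f_j}{e_j}^m\pair{f_k}{e_k}$ has valuation $-m-1$, and $h$ has valuation $1$. The left side of \eqref{eq:vanish} is therefore congruent to a non-zero multiple of $\eta$, so $\eta=0$.

Existence for invariant $\kappa$ is part of Theorem~\ref{thm:exist}. This completes the proof of Theorem~\ref{thm:class}. \qed

\section{Examples}\label{sec:examples}

We use the following facts on Nichols algebras of diagonal type in characteristic zero \cite{Hec1,Hec2}. If the root system is finite, the roots are pairwise non-proportional and are determined by the Cartan matrices of the Weyl groupoid. The character is $\prod_\beta\sum_{n<h_\beta}t^{n\beta}$, where $h_\beta$ is the order of $q_\beta\ne1$, possibly infinite. If $h_\beta$ is infinite, then $\chi(\beta,\nu)^2\in q_\beta^\ZZ$. The root system is finite for the braidings of finite-dimensional contragredient superalgebras at generic parameters.

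\begin{lemma}\label{lem:criterion}
Suppose that $A=B$, that the pairing is symmetric, and that $A\otimes\KK$ is a Nichols algebra with finite root system and all $q_\beta\neq1$. Suppose that for each root $\beta$ the generator $E_\beta$ of $A_{[\mu]}$ in degree $\beta$ has norm in $(1-q_\beta)\OO^\times$. Then the family is of finite type.
\end{lemma}

\begin{proof}
Comparing characters, the slope pieces have rank one in the degrees $n\beta$ with $n<h_\beta$ and vanish otherwise. We show by induction that $E_\beta^n$ generates the component of degree $n\beta$. Write $E_\beta^n=cv$ for a generator $v$. Integrality of $\Delta v$ shows that $c$ divides each $q_\beta$-binomial coefficient $\binom nr$ with $0<r<n$. One of these is a unit unless $n=\ell_\beta$. For $n=\ell_\beta\geq2$, the element $c^2$ divides the norm of $E_\beta^n$, which has valuation one. So $c$ is a unit in all cases.
\end{proof}

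We now prove Proposition~\ref{prop:examples}.

\paragraph{Simple Lie algebras.}
Take Lusztig's parameter to be $qe^\epsilon$, and let $A=B$ be the lattice dual to his $\OO$-form. The divided-power PBW basis of that form is orthogonal, with norms $\prod_\beta\prod_{r\leq n_\beta}(1-q_\beta^{-r})^{-1}$ \cite[1.4.4, 38.2.3, 41.1]{Lus}. So $A$ has an orthogonal basis with norms $\prod_\beta(q_\beta;q_\beta)_{n_\beta}$, up to units. Compare the resulting determinants with those given by Lemma~\ref{lem:slope}. Induction on the degree shows that $E_\beta$ has norm in $(1-q_\beta)\OO^\times$, and Lemma~\ref{lem:criterion} applies.

\paragraph{Superalgebras.}
Take $\chi(\alpha_i,\alpha_j)=(-1)^{|i||j|}(qe^\epsilon)^{a_{ij}}$ for the symmetrized Cartan matrix. Let $A=B$ be generated over $\OO$ by the $E_i$ inside the Nichols algebra, with $E_i$ of norm $1$. Then $N^+$ is the Nichols algebra of $\chi_0$.

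Outside a finite set of $q$, the Weyl groupoids of $\chi$ and $\chi_0$ have the same Cartan matrices, and all $\bar q_\beta\neq1$. The roots then agree. By Lemma~\ref{lem:slope}, the reduced pairing is non-zero in degree $\beta$ on each slope piece. So each $E_\beta$ has unit norm, and Lemma~\ref{lem:criterion} applies.

\paragraph{Centrally extended $\alg{sl}(2|2)$.}
Define $A=B$ in the same way for
\begin{equation}
\chi(\alpha_i,\alpha_j)=\begin{pmatrix}u^{-2}&u&1\\u&-1&v\\1&v&v^{-2}\end{pmatrix},\qquad u=qe^\epsilon,\quad v=q^{-1}e^\epsilon .
\end{equation}
This braiding is of type $\alg d(2,1;\alpha)$, with seven positive roots. Choose $\theta(\alpha_2)\gg\theta(\alpha_1)>\theta(\alpha_3)$. The roots are then ordered as $E_2,E_{12},P,E_{32},E_{132},E_1,E_3$, as in \cite{BdLH}.

Represent an element by its pairings with the words $F_{i_1}\cdots F_{i_n}$, written $[i_1\dots i_n]$. Products become quantum shuffles, and
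\begin{align}
E_{12}&=E_1E_2-uE_2E_1&&\mapsto\ (1-u^2)[12],\nonumber\\
E_{32}&=E_3E_2-vE_2E_3&&\mapsto\ (1-v^2)[32],\nonumber\\
E_{132}&=E_1E_{32}-uE_{32}E_1&&\mapsto\ (1-u^2)(1-v^2)\bigl([132]+[312]\bigr),\nonumber\\
P&=E_{32}E_{12}+uvE_{12}E_{32}&&\mapsto\ (1-u^2)(1-v^2)(1-u^2v^2)[3212].
\end{align}
For the last line we used that $[12]$ shuffled with $[32]$ is $[1232]-uv[3212]$, and the same identity with $1$ and $3$ exchanged.

The prefixes of these words have smaller slope, so each element lies in its slope piece. Its norm is the displayed prefactor. For $q^2\neq1$ the first three norms are units. The norm of $P$ is a unit times $1-u^2v^2=1-q_{\beta_0}$, which has valuation one. So all four elements generate their components, and Lemma~\ref{lem:criterion} applies.

At $\epsilon=0$ we have $P=E_{32}E_{12}+E_{12}E_{32}$, and $\bar A$ has the Serre relations and the PBW basis of the centrally extended algebra. That algebra is the Hopf subalgebra of \eqref{eq:double} generated by the $E_i$, the $F_i$ and the elements $H_i=-\hbar^{-1}(\id\otimes\alpha_i)\Omega$ with their exponentials. The odd roots have $q_\beta=-1$. The even roots have $q_\beta=u^{-2},v^{-2},u^2v^2$, which gives the critical roots listed in Section~\ref{sec:results}. \qed

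\paragraph{Infinite root systems.}
Theorem~\ref{thm:exist} also applies beyond finite type. For a symmetrizable Kac--Moody algebra, the Drinfeld--Jimbo nilpotent algebra at $q=e^\epsilon$ is flat \cite[33.1.3]{Lus}. The construction in the proof of Lemma~\ref{lem:partner} turns it into an admissible family with $N^\pm=\CC$. For $\alg{sl}(2)$ its doubles are the deformed three-dimensional Poincar\'e algebras of \cite{BHH}.

\section{Conclusions and discussion}

We have shown that the extension of \cite{BdLH} is one case of a general construction. A central degeneration of first order can always be repaired by adjoining one boost for each central generator, and no smaller double exists. In finite type, each critical root contributes one factor \eqref{eq:R} to the R-matrix. In the simply generated case, the only freedom is an invariant form on the Lie algebra of boosts. This resembles the freedom of a class in $H^3(G,\CC^\times)$ in extensions of fusion categories by a finite group \cite{ENO}, but we have not proved a precise relation.

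The results have two limits. First, the classification concerns graded doubles in the categories $\TT_\kappa$, and it assumes simple generation, which excludes some roots of unity of small order. Second, the existence proof needs a deformation. Some finite-dimensional Nichols algebras of diagonal type lie in no one-parameter family \cite{AAY}, although their distinguished pre-Nichols algebras still have a large centre and an associated semisimple Lie algebra \cite{Ang,AAR}. Whether these have minimal doubles remains open.

\appendix

\section{Factorization over slopes}\label{app:slope}

We prove Lemma~\ref{lem:slope}. The argument is of Harder--Narasimhan type; compare the slope subalgebras of \cite{Neg} and the orthogonality condition in \cite[App.~B]{BdLH}.

The statements about a single $H_{[\mu]}$ follow from coassociativity and one observation. A sum of degrees of slope at most $\mu$ has slope at most $\mu$, with equality only if every non-zero summand has slope $\mu$.

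For a sequence $\vec\nu=(\nu_1,\dots,\nu_k)$ of non-zero degrees, let $\Delta_{\vec\nu}$ be the corresponding component of the iterated coproduct. Draw $\vec\nu$ as the path through the points $(\hgt,\theta)$ of its partial sums.

\paragraph{Injectivity and orthogonality.}
Let $x=x_1\cdots x_k$, where $x_i\in H_{[\mu_i]}$ has degree $\nu_i$ and $\mu_1>\dots>\mu_k$. The path $\vec\nu$ is strictly concave. Every left degree in $\Delta x$ lies on or below it. The $j$-th vertex is reached only by placing exactly $x_1,\dots,x_j$ on the left. Hence
\begin{equation}\label{eq:triangular}
\Delta_{\vec\nu}x=x_1\otimes\dots\otimes x_k,\qquad
\Delta_{\vec\nu'}x=0\quad\text{unless $\vec\nu'$ lies weakly below $\vec\nu$}.
\end{equation}
This triangularity shows that multiplication is injective. Two ordered products can pair non-trivially only if each path lies weakly below the other. The paths then coincide, and \eqref{eq:triangular} gives the product formula for the pairing.

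\paragraph{Surjectivity.}
Given a homogeneous $x\neq0$, choose $\vec\nu$ with $\Delta_{\vec\nu}x\neq0$ and with maximal area under its path. Among such sequences take one with the fewest steps. Merging two consecutive steps preserves non-vanishing, so $\vec\nu$ is strictly concave.

By maximality, every refinement of a step that raises the path gives zero. Kernels of maps between our free modules are direct summands, so $\Delta_{\vec\nu}x\in\bigotimes_iH_{[\mu_i]}$. Subtract the product of this tensor from $x$. By \eqref{eq:triangular} this removes $\vec\nu$, and it affects no other strictly concave path of the same or larger area. There are finitely many paths, so the process ends with zero.

\paragraph{Base change.}
Passing to $\KK$ is exact. The reduction of $H_{[\mu]}$ embeds in $\bar H_{[\mu]}$. Both collections of pieces factorize $\bar H$, so they have the same characters and are equal. \qed

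\begin{thebibliography}{99}
\small

\bibitem{Dr} V.~G.~Drinfeld, \emph{Quantum groups}, J.\ Sov.\ Math.\ 41 (1988) 898.

\bibitem{BK} N.~Beisert and P.~Koroteev, \emph{Quantum deformations of the one-dimensional Hubbard model}, J.\ Phys.\ A41 (2008) 255204, arXiv:0802.0777.

\bibitem{DKP} C.~De Concini, V.~G.~Kac and C.~Procesi, \emph{Quantum coadjoint action}, J.\ Amer.\ Math.\ Soc.\ 5 (1992) 151.

\bibitem{Ang} I.~Angiono, \emph{Distinguished pre-Nichols algebras}, arXiv:1405.6681.

\bibitem{AAY} N.~Andruskiewitsch, I.~Angiono and M.~Yakimov, \emph{Poisson orders on large quantum groups}, arXiv:2008.11025.

\bibitem{Res} N.~Reshetikhin, \emph{Quasitriangularity of quantum groups at roots of 1}, Commun.\ Math.\ Phys.\ 170 (1995) 79.

\bibitem{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser (1993).

\bibitem{AV} I.~Angiono and C.~Vay, \emph{Super quantum groups of divided powers \`a la Lusztig}, arXiv:2611.26505.

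\bibitem{BdLH} N.~Beisert, M.~de Leeuw and R.~Hecht, \emph{Maximally extended $\alg{sl}(2|2)$ as a quantum double}, arXiv:1602.04988.

\bibitem{BHH} N.~Beisert, R.~Hecht and B.~Hoare, \emph{Maximally extended $\alg{sl}(2|2)$, q-deformed $\alg d(2,1;\epsilon)$ and 3D kappa-Poincar\'e}, arXiv:1704.05093.

\bibitem{CGST} E.~Celeghini, R.~Giachetti, E.~Sorace and M.~Tarlini, \emph{The three-dimensional Euclidean quantum group $E(3)_q$ and its R-matrix}, J.\ Math.\ Phys.\ 32 (1991) 1159.

\bibitem{BI} N.~Beisert and E.~Im, \emph{Affine classical Lie bialgebras for AdS/CFT integrability}, arXiv:2401.10327.

\bibitem{BIM} N.~Beisert, E.~Im and H.~Malcha, \emph{Multi-point affine bialgebras for AdS/CFT integrability}, arXiv:2610.07170.

\bibitem{Gav} F.~Gavarini, \emph{The quantum duality principle}, Ann.\ Inst.\ Fourier 52 (2002) 809.

\bibitem{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann.\ Math.\ 81 (1965) 211.

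\bibitem{Maj1} S.~Majid, \emph{Double-bosonisation and the construction of $U_q(\alg g)$}, arXiv:q-alg/9511001.

\bibitem{Maj2} S.~Majid, \emph{Braided-Lie bialgebras}, Pacific J.\ Math.\ 192 (2000) 329.

\bibitem{PS} J.~Pulmann and P.~\v Severa, \emph{Quantization of Poisson Hopf algebras}, Adv.\ Math.\ 401 (2022) 108310, arXiv:1906.10616.

\bibitem{AAR} N.~Andruskiewitsch, I.~Angiono and F.~Rossi Bertone, \emph{Lie algebras arising from Nichols algebras of diagonal type}, arXiv:1911.06586.

\bibitem{BR} V.~V.~Bazhanov and N.~Yu.~Reshetikhin, \emph{Remarks on the quantum dilogarithm}, J.\ Phys.\ A28 (1995) 2217.

\bibitem{CE} H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University Press (1956).

\bibitem{Hec1} I.~Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent.\ Math.\ 164 (2006) 175.

\bibitem{Hec2} I.~Heckenberger, \emph{Classification of arithmetic root systems}, Adv.\ Math.\ 220 (2009) 59.

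\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol.\ 1 (2010) 209.

\bibitem{Neg} A.~Negu\c t, \emph{Shuffle algebras for quivers and R-matrices}, arXiv:2109.14517.

\end{thebibliography}

\end{document}
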